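\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\FF}{\mathbb F}
\newcommand{\N}{\mathrm N}
\newcommand{\Nr}{\overline{\mathrm N}}
\newcommand{\Weil}{\mathrm R_{K/F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Char}{char}

\title{$J$-invariant and grassmannians of unitary involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

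\begin{document}

\begin{abstract}
Fino expressed the canonical $2$-dimension and the complete normed motivic decomposition of the maximal unitary grassmannian of a hermitian form in terms of its $J$-invariant. We extend both results to unitary involutions on arbitrary central simple algebras. In characteristic different from $2$, the answers depend only on the degree and index of the algebra and on the $J$-invariant of the hermitian form obtained by splitting it generically. The main step is a descent theorem for algebraic cycles, which strengthens Karpenko's hyperbolicity theorem. We also compute the canonical $2$-dimension of every variety of isotropic flags of a unitary involution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K/F$ be a separable quadratic field extension, $A$ a central simple $K$-algebra of degree $n\geq2$, and $\sigma$ a $K/F$-unitary involution on $A$. The maximal unitary grassmannian of $\sigma$ is the $F$-variety $X$ of isotropic right ideals of reduced dimension $m=\lfloor n/2\rfloor$. If $A$ is split, then $\sigma$ is adjoint to a hermitian form $h$. In this case R.~Fino, following A.~Vishik's work on quadratic forms \cite{Vi05}, defined a set $J(h)$ of odd integers and proved that
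\[
\cdim_2X=\dim X-\sum_{i\in J(h)}i,\qquad
M^K(X)\simeq\bigoplus_{L\subset J(h)}\mathcal R\Big\{\sum_{i\in L}i\Big\}
\]
with $\mathcal R$ indecomposable \cite[Theorems 8.2 and 9.4]{Fi}. Here $M^K$ denotes the motive for Chow rings modulo norms from $K$.

We remove the hypothesis that $A$ is split. Let $h$ now be the hermitian form given by $\sigma$ over the function field of the Weil transfer of the Severi--Brauer variety of $A$. Let $2^b$ be the largest power of $2$ dividing both $m$ and $\ind A$. For $\Char F\neq2$ we prove (Theorem \ref{cdim}) that
\begin{equation}\label{intro}
\cdim_2X=\dim X-\sum_{\substack{i\in J(h)\\ 2^{b+1}\mid i+1}}2^b(i+1-2^b).
\end{equation}
We also give the complete decomposition of $M^K(X)$ (Theorem \ref{motive}). It involves shifts of up to $b+1$ indecomposable motives. Their multiplicities are ranks of explicit matrices determined by $n$, $b$ and $J(h)$. For split $A$ these statements are Fino's. The method also gives the canonical $2$-dimension of every variety of isotropic flags (Corollary \ref{flags}).

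The closest earlier work is that of N.~Geldhauser and M.~Zhykhovich \cite{GZ}. They decompose the normed motives of all generically quasi-split flag varieties, and they express the $J$-invariant of the unitary group of $\sigma$ through $J(h)$ and an index. Their decomposition does not apply to $X$ when $b>0$, because $F(X)$ then does not split $A$. Splitting $A$ can really change the answer (Remark \ref{example}). When $J(h)$ is maximal, \eqref{intro} amounts to N.~Karpenko's theorem \cite{Khyp} that $\sigma$ is hyperbolic if $h$ is. Our proof of \eqref{intro} does not use that theorem.

The proof has two parts. First, for each $j\leq b$ we reduce the index of $A$ to $2^j$ and define a set $J_j$ recording the rational cycles on $X$ modulo numerical equivalence. Here we adapt the arguments of Vishik and Fino. Such quotients of Chow rings come from Vishik's isotropic motives \cite{Vi22} and are closely related to the Tate traces of \cite{DQ}. A.~Lavrenov, P.~Sechin and M.~Zhykhovich \cite{LSZ} use similar quotients to define $J$-invariants of intermediate orthogonal grassmannians. Second, we show that $J(h)$ determines every $J_j$ (Theorem \ref{descent}). This requires constructing cycles over a field that does not split $A$. We apply the multiplicative transfer of Fulton and MacPherson \cite{FM} over a variety of maximal tori, and use the classical fact that this variety has Euler number one.

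The hypothesis on the characteristic enters only in the second part. In characteristic $2$ we obtain both results in terms of the sets $J_j$, but we do not prove that $J(h)$ determines them. Like \cite{Fi}, we do not determine the absolute canonical dimension.

Section 2 contains the general facts on numerical Chow rings. Section 3 computes these rings for grassmannians with a rational point, and Section 4 determines their rational subrings. Section 5 proves the descent theorem. The main results are deduced in Sections 6 and 7.

\section{Numerical Chow rings}

We write $\FF=\mathbb Z/2\mathbb Z$, $\Ch=\CH\otimes\FF$, and $M(Y)$ for the Chow motive with coefficients in $\FF$. As in \cite{Fi}, $\Ch_K(Y)$ is the cokernel of the norm map $\Ch(Y_K)\to\Ch(Y)$, and $M^K(Y)$ is the corresponding motive. We call a variety \emph{even} if all its closed points have even degree.

Motives of projective homogeneous varieties satisfy the Krull--Schmidt principle, and their indecomposable summands have local endomorphism rings. The \emph{upper motive} $\mathcal U(Y)$ is the indecomposable summand whose projector has multiplicity $1$; see \cite[\S2]{Kup}. We call $Y$ and $Z$ \emph{equivalent} if neither $Y_{F(Z)}$ nor $Z_{F(Y)}$ is even. Equivalent varieties have isomorphic upper motives and the same canonical $2$-dimension. By \cite[Corollary 4.12]{KM}, $\cdim_2Y$ is the least dimension of a closed subvariety of $Y$ that is not even over $F(Y)$.

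For a smooth projective variety $Y$, let $\N(Y)$ be the quotient of $\Ch(Y)$ by the radical of the pairing $\deg(xy)\in\FF$. By the projection formula, pull-backs, push-forwards and correspondences act on these rings. A class pushed forward from an even projective variety vanishes in $\N(Y)$. So does a class that becomes numerically trivial over some field extension.

\begin{defi}
The variety $Y$ is \emph{$\N$-split} if $M(Y)$ is a sum of Tate motives and of shifts of motives of even varieties $C_i$.
\end{defi}

In this case $\dim\N(Y)$ is the number of Tate summands, and $\N(Y)$ is unchanged by purely transcendental extensions. Every numerically trivial class is pushed forward from $C\times Y$, where $C=\coprod C_i$. If $Y'$ is also $\N$-split, then $\N(Y\times Y')=\N(Y)\otimes\N(Y')$. The numerically trivial classes on $Y\times Y'$ are pushed forward from $(C\sqcup C')\times Y\times Y'$.

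Given an extension $E/F$, we write $\Nr(Y)$ for the image of $\Ch(Y)\to\N(Y_E)$ and call its elements \emph{rational}.

\begin{prop}\label{general}
Let $Y$ and $Z$ be projective homogeneous $F$-varieties that are $\N$-split over $E=F(Y)$.
\begin{enumerate}
\item $\cdim_2Y=\dim Y-\max\{i:\Nr^i(Y)\neq0\}$.
\item The number of summands $\mathcal U(Y)\{i\}$ in $M(Z)$ is the dimension of the degree $i$ part of $p_{Z*}\Nr(Y\times Z)\subset\N(Z_E)$.
\end{enumerate}
\end{prop}

\begin{proof}
Restriction to the generic fibre, $\alpha\mapsto\alpha_\eta$, maps $\Ch(Y\times Z)$ onto $\Ch(Z_E)$. Hence every $z\in\N(Z_E)$ has a rational lift congruent to $1\otimes z$ modulo $\N^{>0}(Y_E)\otimes\N(Z_E)$.

(1) A subvariety with nonzero class in $\N(Y_E)$ is not even over $E$. This gives the inequality $\leq$. Conversely, suppose that $C\subset Y$ is not even over $E$. A point of odd degree on $C_E$ gives a cycle on $Y\times C$ with nonzero class $\alpha\in\N(Y_E)^{\otimes2}$. The transposes of the lifts above generate $\N(Y_E)^{\otimes2}$ as a module over the second factor. Since the degree pairing is nondegenerate, $p_{2*}(\alpha\beta)\neq0$ for some homogeneous rational $\beta$. This rational class is supported on $C$, so its dimension is at most $\dim C$.

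(2) The multiplicity is the residue homomorphism of the local ring $\End\mathcal U(Y)$. So the required number is the rank of the pairing $\operatorname{mult}(\beta\circ\alpha)$ between morphisms $\alpha:M(Y)\{i\}\to M(Z)$ and $\beta:M(Z)\to M(Y)\{i\}$. We have $\operatorname{mult}(\beta\circ\alpha)=\deg(\alpha_\eta\cdot p_{Z*}\beta)$, and $\alpha_\eta$ runs over all of $\Ch_i(Z_E)$.
\end{proof}

\section{Isotropic hermitian forms over division algebras}\label{iso}

A hermitian form over $K$ is isotropic exactly when its associated quadratic form is. So Springer's theorem on extensions of odd degree applies to it. We call a hermitian form $\gamma$ \emph{generic} if its matrix is the generic point of the affine space of hermitian matrices. If $g$ is anisotropic over $K$, then so are $g\perp\gamma$ and $g\otimes\gamma$. Indeed, they specialize to the anisotropic forms $g\perp\langle t_1,\dots,t_l\rangle$ and $g\otimes\langle t_1,\dots,t_l\rangle$.

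In this section the base field is an extension $E/F$ such that $K\otimes_FE$ is a field, which we still denote by $K$. Let $D$ be a central division $K$-algebra with a unitary involution, whose degree $d$ is a power of $2$. Let $V$ be a nondegenerate hermitian space over $D$ of rank $v=2w+w_0$. We suppose that $V$ is the orthogonal sum of $w\geq1$ hyperbolic planes, with bases $f_i,f_{-i}$, and of a space $V_0$ of rank $w_0$.

Let $E'$ be the function field of the Weil transfer of $\SB(\End_DV)$. Over $E'$, Morita equivalence turns $V$ into a hermitian space of dimension $vd$ over $K$. \emph{We assume that $V_0$ is anisotropic over $E'$.} Thus the hypotheses of this section also hold over $E'$, with $d=1$. Over every extension of $E$ of odd degree, $D$ remains a division algebra and $V_0$ remains anisotropic.

Let $G_i$ be the $E$-variety of $D$-subspaces of rank $i$ in $V$, and put $P=G_1$. Let $Q\subset P$ and $X\subset G_w$ be the varieties of isotropic subspaces. For a subspace $I\subset V$, let $P(I)\subset P$ be the variety of lines in $I$.

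\begin{lem}\label{cells}
The varieties $G_i$, $Q$ and $X$ are $\N$-split. The rings $\N(P)$, $\N(Q)$ and $\N(X)$ have dimensions $v$, $2w$ and $2^w$. If $d=1$ and $w_0\leq1$, then $\N(X)=\Ch_K(X)$.
\end{lem}

\begin{proof}
The motive of a smooth projective variety with a $\mathbb G_m$-action is the sum of shifts of the motives of the components of the fixed locus \cite{Br}. Let $\mathbb G_m$ act with weight $\pm i$ on $f_{\pm i}$ and trivially on $V_0$. Consider an extension over which $D$ is a division algebra and $V_0$ is anisotropic. A fixed point $W$ of $Q$ or $X$ over it is a graded isotropic subspace, so it is spanned by some of the $f_{\pm i}$. It is isolated, since $\Hom_D(W,V/W)$ has no zero weight. All other components are therefore even. If $d=1$ and $w_0\leq1$, the weights are distinct and these other components are copies of $\Spec K$. For $G_i$, use distinct weights on a basis of $V$.
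\end{proof}

Let $\mathcal T$ be the tautological bundle on $P$, and let $x\in\N^{2d^2}(P)$ be the top Chern class of $\Hom_D(\mathcal T,D)$. Then $x^i=[P(I)]$ for $I$ of corank $i$. Hence $\N(P)=\FF[x]/(x^v)$.

Let $I_k$ be the span of $f_1,\dots,f_k$, and put $\lambda=[P(I_w)]\in\N(Q)$. Its degree is $(2w+2w_0-1)d^2$, and $\lambda x^k=[P(I_{w-k})]$. In particular $\lambda x^{w-1}$ is the class of a point. So the classes $x^k$ and $\lambda x^k$, $0\leq k<w$, are nonzero. They have distinct degrees and thus form a basis of $\N(Q)$. For reasons of degree, $x^w=\lambda^2=0$ in $\N(Q)$.

Let $\Pi\subset Q\times X$ be the variety of pairs $\ell\subset W$. It is smooth over $Q$. For $0\leq k<w$, let $\Pi_k\subset\Pi$ be the preimage of $P(I_{w-k})$, and let $e_k$ be the push-forward of $[\Pi_k]$ to $X$. Then
\begin{equation}\label{Pi}
e_k\in\Ch^{(2k+2w_0+1)d^2}(X),\qquad
[\Pi]=\lambda\otimes1+\sum_{k=0}^{w-1}x^{w-1-k}\otimes e_k
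\end{equation}
in $\N(Q\times X)$. Indeed, the coefficient of $x^{w-1-k}$ is found by pairing with $\lambda x^k$, and that of $\lambda$ by restricting to $W=I_w$. The other coefficients have negative degree. The image of $e_k$ in $\N(X)$ does not depend on the basis of $V$, as $\lambda$ is the only nonzero element of its degree. We write $e_L=\prod_{k\in L}e_k$.

For $0\leq k<w$, let $X'\subset X$ consist of the subspaces containing $f_{-1},\dots,f_{-(w-k-1)}$. It is the variety $X$ for the orthogonal complement $V'$ of the first $w-k-1$ hyperbolic planes.

\begin{lem}\label{restrict}
For $l\leq k$, the class $e_l$ restricts to the class $e_l$ of $X'$.
\end{lem}

\begin{proof}
The scheme $\Pi_l\times_XX'$ parametrizes the pairs with $\ell\subset W\cap I_{w-l}\cap V'$. It is the variety $\Pi_l$ for $V'$, which is smooth of the expected dimension.
\end{proof}

\begin{lem}\label{null}
The pull-back $\Ch^{>0}(G_w)\to\N(X)$ is zero.
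\end{lem}

\begin{proof}
Over a purely transcendental extension we have $V\simeq\gamma\perp-\gamma\perp V_0$, with $\gamma$ generic of rank $w$ over $D$. The subspace $\gamma\perp V_0$ is anisotropic after generic splitting of $D$, hence over every extension of odd degree. Its complements form an open affine space $\mathbb A\subset G_w$, which therefore contains all points of odd degree of $X$. A class of positive codimension on $G_w$ is supported outside $\mathbb A$. Its pull-back is supported on the even variety $X\setminus\mathbb A$.
\end{proof}

Write $\eps_0,\dots,\eps_{wd-1}$ for the classes ``$e_k$'' of the hermitian space over $E'$, and put $B_k=\{kd,\dots,kd+d-1\}$.

\begin{thm}\label{ring}
We have $\N(X)=\FF[e_0,\dots,e_{w-1}]/(e_0^2,\dots,e_{w-1}^2)$. In $\N(X_{E'})$ we have $e_k=\eps_{B_k}$.
\end{thm}

\begin{proof}
Suppose first that $V_0=0$. Then $X\subset G_w$ is the canonical embedding of $X$ in the Weil transfer of $X_K$. Let $u\in\CH^i(X_K)$ with $i>0$, and let $\bar u$ be its conjugate. The Weil transfer of $u$ \cite{Kweil} pulls back to a class on $X$ that becomes $u\bar u$ over $K$. By Lemma \ref{null} this class is numerically trivial. Taking $u=e_k$ gives $e_k^2=0$.

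Over $KE'$, the variety $X$ is the grassmannian of $m$-planes $W$ in a space of dimension $2m$, where $m=wd$. Conjugation acts on Schubert classes by transposing Young diagrams. The subspace $I_{w-k}$ gives a flag $I'\subset I''$ of dimensions $m\mp kd$. The variety $\Pi_k$ maps birationally onto the Schubert variety
\[
\dim(W\cap I')\geq d,\qquad\dim(W\cap I'')\geq kd+d.
\]
Its diagram is the union of a $d\times(kd+d)$ rectangle and its transpose. In Frobenius coordinates it is $(B_k|B_k)$. In particular $\eps_l$ becomes the hook $(l|l)$.

Giambelli's formula \cite[I.3, Example 9]{Mac} says that $(L|L)$ is the determinant of the matrix of hooks $(p|q)$, $p,q\in L$. The terms indexed by permutations $\pi\neq\pi^{-1}$ are conjugate, so their sum is a norm from $K$. The term indexed by a nontrivial involution is a product of classes $\eps_l$ and of at least one class $u\bar u$. So only the identity permutation contributes numerically, and $(L|L)=\eps_L$ in $\N(X_{E'})$. This proves $e_k=\eps_{B_k}$. It also shows that $e_0\cdots e_{w-1}$ has odd degree. As the squares vanish, the $2^w$ monomials $e_L$ are linearly independent. They form a basis by Lemma \ref{cells}.

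In general, let $\tilde X$ be the maximal grassmannian of the hyperbolic space $V\perp-V_0$, with generators $\tilde e_k$. The subspaces meeting $-V_0$ trivially form an open set $\tilde X^\circ$ with even complement. The morphism $\tilde X^\circ\to X$, $W\mapsto W\cap V$, is flat by homogeneity of $X$. It induces a ring homomorphism
\[
\Ch(X)\to\Ch(\tilde X^\circ)\to\N(\tilde X),\qquad e_k\mapsto\tilde e_{k+w_0}.
\]
This kills the classes pushed forward from $C\times X$ with $C$ even, so it factors through $\N(X)$. By Lemma \ref{cells} and the first case, it identifies $\N(X)$ with the subring generated by the $\tilde e_{k+w_0}$. Applying this over $E$ and over $E'$ gives both assertions.
\end{proof}

\section{General unitary grassmannians}\label{gen}

We return to $(A,\sigma)$ over $F$, in any characteristic. Let $X_m$ be the variety of isotropic right ideals of reduced dimension $m$, and put
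\[
P_j=\Weil\SB_{2^j}(A).
\]
Over $F(P_0)$, the involution $\sigma$ is adjoint to a hermitian form $h$. We fix an \emph{absolute Witt index} $m\geq1$ of $h$. This means that $h$ has Witt index exactly $m$ over $F(X_m\times P_0)$. The condition always holds for $m=\lfloor n/2\rfloor$. Put $X=X_m$ and $r=n-2m$, and let $2^b$ be the largest power of $2$ dividing $m$ and $\ind A$.

For $0\leq j\leq b$ we use the notation
\[
d=2^j,\quad s=2^{b-j},\quad w=m/d,\quad v=n/d,\quad Y_j=X\times P_j .
\]
Note that $s$ divides $w$ and $v$. When $j$ is fixed, we write $P=P_j$, $Y=Y_j$ and $E=F(Y)$.

The field $KE$ is purely transcendental over $K(\SB_d(A))$, so $A_E$ has index $d$ by \cite{Bl}. The field $E(P_0)$ is purely transcendental over $F(Y_0)$. Hence Section \ref{iso} applies over $E$, with $w_0=r/d$. The varieties $Q$ and $\Pi$ are defined over $F$ as varieties of ideals. Writing $\xi$ for the class $x$ on the factor $P$, we get
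\[
\N(Y_E)=\Lambda[\xi]/(\xi^v),\qquad\Lambda=\N(X_E).
\]

The case $j=b$ shows that the $2$-part of $\ind A_{F(X)}$ is $2^b$. So there is an extension $F'/F(X)$ of odd degree over which $A$ has index $2^b$. In particular, $X$ is equivalent to $Y_b$.

\begin{defi}
Let $J_j\subset\{0,\dots,w-1\}$ be the set of $k$ such that $e_k$ lies in the image of $\Ch(X_{F(P)})\to\Lambda$. Let $\Lambda_j\subset\Lambda$ be the subring generated by these $e_k$.
\end{defi}

The image of $\Ch(X_{F(P)})$ is the image of $\Nr(Y)$ under $\xi\mapsto0$, since this map is the restriction to the generic point of $P$. Likewise, the image of $\Ch(P_{F(X)})$ in $\N(P_E)$ is obtained from $\Nr(Y)$ by setting all $e_k$ equal to $0$.

Define a ring homomorphism $\tau=\sum_i\tau_i\xi^i:\Lambda\to\Lambda[\xi]$ by
\begin{equation}\label{tau}
\tau(e_k)=\hat e_k:=\sum_{0\leq i<s}\binom ki\xi^ie_{k-i}.
\end{equation}
By Lucas' theorem, the binomial coefficients here depend only on the remainder $k_0$ of $k$ modulo $s$. On a product with two equal factors, we mark classes from these factors by one and two primes.

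\begin{lem}\label{classes}
The following classes are rational:
\begin{enumerate}
\item $\xi'+\xi''$ on $P\times P$;
\item $\xi^s$ on $X\times P$;
\item $\hat e'_k+\hat e''_k$ on $X\times X\times P$, for all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal T$ and $\mathcal W$ be the tautological bundles of ideals on $P$ and $X$.

(1) The bundle $\Hom_A(\mathcal T',\mathcal T'')$ is defined over $F$ and has rank $2d^2$. Over $E$, its restrictions to the two factors are $\Hom_D(\mathcal T,D)$ and its dual. So its top Chern class is $\xi'+\xi''$.

(2) The total Chern class of $\Hom_D(\mathcal T,D)$ in $\N(P_E)$ is $1+\xi$. Over $E$, the bundle $\Hom_A(\mathcal T,\mathcal W)$ extends to $G_w\times P$. By Lemma \ref{null}, its total Chern class on $Y$ can be computed on $\{\mathrm{pt}\}\times P$, and so equals $(1+\xi)^w$. Replacing $\mathcal W$ by a simple $A$-module shows that $(1+\xi)^{(\ind A)/d}$ is rational too. One of the two exponents is an odd multiple of $s$. The corresponding class has $\xi^s$ as a homogeneous component.

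(3) On $X\times X\times P\times Q$, the classes $x+\xi$ and $x^s=(x+\xi)^s+\xi^s$ are rational. By \eqref{Pi}, the push-forward of $[\Pi'][\Pi'']x^l$ along $Q$ is $e'_l+e''_l$. Hence the rational class $[\Pi'][\Pi''](x+\xi)^{k_0}x^{k-k_0}$ pushes forward to $\hat e'_k+\hat e''_k$.
\end{proof}

These classes give two families of operators preserving $\Nr(Y)$.

The monomials $\hat e_L$ form a basis of $\N(Y_E)$ over $\N(P_E)$, and $\hat e_k^2=0$. The push-forward of $\hat e_L$ to $P$ is $1$ if $L=\{0,\dots,w-1\}$, and $0$ otherwise. So $\prod_{k\notin L}(\hat e'_k+\hat e''_k)$, viewed as a correspondence over $P$, acts as the $\FF[\xi]$-linear operator
\[
\partial_L:\ \hat e_{L'}\mapsto\hat e_{L'\setminus L}\ \text{ if }L\subset L',\qquad
\hat e_{L'}\mapsto0\ \text{ otherwise}.
\]

For $0\leq t<v/s$ and $0\leq i<s$, view $(\xi')^{v-s-ts}(\xi'+\xi'')^{s-1-i}$ as a correspondence over $X$. It acts as the $\Lambda$-linear operator
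\[
\rho_{t,i}:\ \xi^{ts+u}\mapsto\binom{s-1-i}{s-1-u}\xi^{u-i}=\binom ui\xi^{u-i}\qquad(0\leq u<s),
\]
which kills the other powers of $\xi$.

\begin{lem}\label{onP}
The image of $\Ch(P_{F(X)})$ in $\N(P_E)$ lies in $\FF[\xi^s]$.
\end{lem}

\begin{proof}
Otherwise, applying some $\rho_{t,0}$ shows that the image contains $\xi^u$ with $0<u<s$. Take $F'/F(X)$ as above, and let $D'$ be the division algebra of degree $2^b$ underlying $A_{F'}$. A minimal right ideal gives an embedding of $P'=\Weil\SB_d(D')$ in $P_{F'}$. Over $F'(P)$ we have $P'=P(I)$ with $I$ of rank $s$, so $\xi^u$ is nonzero on $P'$. Hence some proper closed subvariety of $P'$ is not even over $F'(P)$. It is not even over $F'(P')$ either, since $P$ is rational over that field.

But $D'$ is a division algebra of $2$-power degree with trivial corestriction. For such an algebra, $\Weil\SB_{2^j}(D')$ is $2$-incompressible \cite[Theorem 1.1]{Kinc}. This is a contradiction.
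\end{proof}

\begin{thm}\label{rational}
The image of $\Ch(X_{F(P)})$ in $\Lambda$ is $\Lambda_j$. The ring $\Nr(Y)$ is generated by $\xi^s$ and the $\hat e_k$ with $k\in J_j$. Moreover, $\tau(\Lambda_j)\subset\Lambda_j[\xi]$.
\end{thm}

\begin{proof}
For the first assertion we argue as in \cite[Theorem 5.7]{Fi}. The image is a graded subring, stable under the operators $\partial_L$ taken modulo $\xi$. Let $y$ be a homogeneous element of it, and let $e_L$ be a monomial of $y$ with the largest number of factors. The generators have distinct degrees, so $\partial_{L\setminus\{k\}}y=e_k$ for $k\in L$. Hence $L\subset J_j$. We subtract $e_L$ and repeat.

Let $z=\sum c_L(\xi)\hat e_L$ be rational. Setting all $e_k$ equal to $0$ in $\partial_Lz$ gives $c_L$, so $c_L\in\FF[\xi^s]$ by Lemma \ref{onP}. Thus
\[
z=\sum_{0\leq t<v/s}\xi^{ts}\tau(y_t),\qquad y_t\in\Lambda .
\]
If $k\in J_j$, we can choose $z$ with $y_0=e_k$. Then $\hat e_k=\rho_{0,0}z$ is rational. For an arbitrary nonzero $z$, take the least $t$ with $y_t\neq0$. Then $\rho_{t,0}z\equiv y_t$ modulo $\xi$, so $y_t\in\Lambda_j$. We subtract $\xi^{ts}\tau(y_t)$ and repeat. This proves the second assertion.

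Finally, $\rho_{0,i}\hat e_k\equiv\binom kie_{k-i}$ modulo $\xi$. So this class lies in $\Lambda_j$ whenever $k\in J_j$ and $i<s$.
\end{proof}

\begin{rem}\label{Jh}
The set $J_0$ depends only on $h$ and $m$. We record it by the degrees of the generators:
\[
J(h,m)=\{2k+2r+1:k\in J_0\}.
\]
This is a hermitian counterpart of the intermediate $J$-invariant of \cite{LSZ}. For $m=\lfloor n/2\rfloor$ it equals $J(h)$. Indeed, by Lemma \ref{cells}, $\Lambda_0$ is then Fino's ring of rational elements. By \cite[Proposition 4.15 and Theorem 5.7]{Fi}, its Poincar\'e polynomial is $\prod_{i\in J(h)}(1+t^i)$, and this product determines the set.
\end{rem}

\section{Comparison with hermitian forms over $K$}

We keep the notation of Section \ref{gen}.

\begin{thm}\label{descent}
Let $0\leq j\leq b$ and $0\leq k<w$. Consider the conditions
\[
\mathrm{(a)}\ \ k\in J_j,\qquad
\mathrm{(b)}\ \ B_k\subset J_0,\qquad
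\mathrm{(c)}\ \ kd+d-1\in J_0 .
\]
Then $\mathrm{(a)}\Rightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}$. If $\Char F\neq2$, the three conditions are equivalent.
\end{thm}

The proof occupies this section. We may replace $F$ by $F(P_j)$. This changes $F(P_j)$ and $F(P_0)$ by purely transcendental extensions, so it preserves $J_j$ and $J_0$. Now $A$ is Brauer equivalent to a division algebra $D$ of degree $d$, we have $b=j$, and $P_j$ is a rational variety. Put $E=F(Y_j)$ and $E'=E(P_0)$. The field $E'$ is purely transcendental over $F(Y_0)$. By Theorem \ref{rational}, the image of $\Ch(X)$ in $\N(X_E)$ is $\Lambda_j$, and its image in $\N(X_{E'})$ lies in $\Lambda_0$.

Suppose that (a) holds, and let $y\in\Ch(X)$ map to $e_k$. The degree of $y\prod_{l\neq k}e_l$ is odd. Computing it over $E'$ by Theorem \ref{ring}, we see that the monomial $\eps_{B_k}$ occurs in $y_{E'}$. This proves (b), and (c) follows trivially. From now on we assume $\Char F\neq2$.

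\subsection{The variety of frames}

Choose a unitary involution on $D$ and twist it by the generic symmetric element. We get an involution $\theta$, defined over a purely transcendental extension $F_1/F$. Let $\Omega$ be the corresponding purely transcendental extension of $E'$. Write $D_{E'}=\End_K(U)$. Over $\Omega$, the involution $\theta$ is adjoint to a generic hermitian form $\gamma$ on $U$. Put $S=\Weil\SB(D)$. Over $E'$ it is the variety $P(U)$ of lines in $U$.

Let $H$ be the $F_1$-space of $\theta$-symmetric elements. Let $T$ be the variety of $d$-tuples of pairwise orthogonal idempotents of rank one in $H$. Their images define a morphism $(u_1,\dots,u_d):T\to S^d$. The symmetric group $\Sigma_d$ acts freely on $T$, and we put $\Theta=T/\Sigma_d$.

Over an algebraic closure, $H$ is the matrix algebra $M_d$ and $\Theta$ is the quotient of $\mathrm{GL}_d$ by the normalizer of the diagonal torus. Thus $\Theta$ is smooth of dimension $d^2-d$. It is the locally closed subvariety of the grassmannian of $d$-planes in $H$ that parametrizes \'etale subalgebras. Let $\overline\Theta$ be its closure.

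For a smooth projective variety $Z$, put $Z^{(d)}=(Z^d\times T)/\Sigma_d$. Let $C$ be a smooth projective $E'$-variety with the following property:
\begin{equation}\label{C}
\text{if $C$ has a point over a field, then $\langle1\rangle$ or $V_0$ is isotropic there.}
\end{equation}
Here $\langle1\rangle$ and $V_0$ are the anisotropic hermitian forms over $E'$, and isotropy refers to their quadratic forms. Over $\Omega$, write
\[
(\Spec\Omega\sqcup C)^{(d)}=\Theta\sqcup\Theta_C .
\]

\begin{lem}\label{even}
Over $\Omega$, the varieties $\overline\Theta\setminus\Theta$ and $\Theta_C$ are even.
\end{lem}

\begin{proof}
A point of $\overline\Theta$ over an extension of odd degree is a commutative unital subalgebra $\mathfrak a$ of dimension $d$ consisting of symmetric elements. As $\gamma$ is anisotropic there, $a^2=\theta(a)a\neq0$ for every nonzero $a\in\mathfrak a$. So $\mathfrak a$ is reduced. The same holds after any finite purely inseparable extension, because its degree is odd. Hence $\mathfrak a$ is \'etale and the point lies in $\Theta$.

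A point of $\Theta_C$ over an extension of odd degree gives an \'etale subalgebra $\mathfrak a$ and a field factor $\mathfrak a_1$ of it with $C(\mathfrak a_1)\neq\emptyset$. Let $g$ be the form given by \eqref{C}. The summand of $U$ corresponding to $\mathfrak a_1$ is free of rank one over $K\otimes\mathfrak a_1$. On it, $\gamma$ is the transfer of a rank one hermitian form. So $g\otimes\gamma$ contains the transfer of a multiple of $g_{\mathfrak a_1}$, and is isotropic. This is impossible by Springer's theorem, since $\gamma$ is generic.
\end{proof}

In particular, for a projective $\Omega$-variety $Z$, the degree modulo $2$ is well defined on $\CH_0(Z\times\Theta)$.

\subsection{A norm operation}

Let $Z$ be smooth and projective, and let $z$ be an integral cycle of codimension $i$ on $Z\times S$. The invariant cycle $z^{\times d}\times T$ descends to a cycle $z^{(d)}$ on $(Z\times S)^{(d)}$. The diagonal of $Z$ and the morphisms $u_1,\dots,u_d$ give a closed embedding $\delta:Z\times\Theta\to(Z\times S)^{(d)}$. Put
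\[
\Phi(z)=\delta^*z^{(d)}\in\CH^{di}(Z\times\Theta).
\]
This is an instance of the transfer of \cite{FM}.

\begin{lem}\label{norm}
The class $\Phi(z)$ depends only on the class of $z$. The operation $\Phi$ commutes with field extensions and with restriction to smooth closed subvarieties of $Z$. Over $\Omega$, if $z-z'$ is pushed forward from $C\times Z\times S$, then $\Phi(z)-\Phi(z')$ is pushed forward from $Z\times\Theta_C$.
\end{lem}

\begin{proof}
Two rationally equivalent cycles are fibres of a cycle on $Z\times S\times\mathbb A^1$ whose components dominate $\mathbb A^1$. Its $d$-th fibre power over $\mathbb A^1$ is $\Sigma_d$-invariant. It therefore gives a rational equivalence between the descended cycles.

Compatibility with field extensions is clear. For restriction to $Z'\subset Z$, move $z$ so that it meets $Z'\times S$ properly. Then forming $z^{(d)}$ commutes with restriction at the level of cycles, as one checks on the \'etale cover.

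For the last assertion, $z$ is the push-forward of a cycle on $(\Spec\Omega\sqcup C)\times Z\times S$ with first component $z'$. The construction $z\mapsto z^{(d)}$ commutes with push-forward. So $z^{(d)}-z'^{(d)}$ is pushed forward from $(Z\times S)^{(d)}\times_\Theta\Theta_C$. Since $\Theta_C$ is smooth and proper over $\Theta$, the assertion follows by base change along $\delta$.
\end{proof}

Let $X'\subset X_E$ be as in Lemma \ref{restrict}, and put $c=kd+d-1$. Over $E'$, it is the variety of isotropic subspaces of dimension $c+1$ in a hermitian space $(V',h')$ over $K$. Identify $U$ with the isotropic subspace of $V'$ given by an isotropic $D$-line. Then $X_U=\{W\in X':U\subset W\}$ has class $e_k$. Put
\[
\Gamma=\{(W,u)\in X'\times S:u\subset W\}.
\]
This is the pull-back of the incidence variety $\Pi$ of $V'$ along $P(U)\subset Q$. The class $\lambda$ has odd degree, so it restricts to zero in $\N(S)=\FF[\xi]/(\xi^d)$. Hence \eqref{Pi} gives
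\begin{equation}\label{Gamma}
[\Gamma]=\sum_{i=0}^{d-1}\xi^i\eps_{c-i}\quad\text{in }\N((X'\times S)_{E'}).
\end{equation}

\begin{lem}\label{excess}
Over $\Omega$, we have $\Phi([\Gamma])=[X_U]\times[\mathrm{pt}]$ for a rational point of $\Theta$.
\end{lem}

\begin{proof}
The lines of a frame span $U$. So the preimage under $\delta$ of the smooth subvariety $\Gamma^{(d)}$ is $X_U\times\Theta$, as a scheme. By the excess intersection formula \cite[\S6.3]{Fu}, $\Phi([\Gamma])$ is the push-forward of the top Chern class of the excess bundle. We compute this bundle.

For a linear map $\phi$ from a subspace of $W$ to $V'/W$, put
\[
\beta_\phi(y,y')=h'(\phi y,y')+h'(y,\phi y').
\]
The tangent space of $X'$ at $W$ consists of the $\phi:W\to V'/W$ with $\beta_\phi=0$. The normal space of $X_U$ in $X'$ consists of the $\phi:U\to V'/W$ with $\beta_\phi=0$. The normal space of $\Gamma$ at $(W,u)$ has the same description with $u$ in place of $U$. Thus the normal space of $\Gamma^{(d)}$ consists of the $\phi:U\to V'/W$ such that $\beta_\phi$ vanishes on each line $u_i$ of the frame.

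The pairing of $V'/W$ with $U$ gives all functionals on $U$. So $\phi\mapsto\beta_\phi$ identifies the excess space with the space of hermitian forms on $U$ vanishing on each $u_i$. Use $\gamma$ to identify hermitian forms on $U$ with $H$. The excess space then consists of the matrices with zero diagonal in the frame, and it maps isomorphically onto $H/\mathfrak a$. These identifications are $\Sigma_d$-equivariant. So the excess bundle is the pull-back of the tautological quotient bundle $H/\mathfrak a$ on $\Theta$, of rank $d^2-d=\dim\Theta$.

Choose $a\in H_\Omega$ with separable characteristic polynomial. It defines a section of this bundle, vanishing where $a\in\mathfrak a$. The zero scheme is the reduced rational point $\mathfrak a=\Omega[a]$.
\end{proof}

\begin{proof}[Proof of $\mathrm{(c)}\Rightarrow\mathrm{(a)}$]
Apply Theorem \ref{rational} with $j=0$, so that $s=d$. The coefficients $\binom ci$ are odd for $i<d$. Restricting from $P_0$ to $S$, we obtain $z\in\CH^{2c+2r+1}(X\times S)$ whose numerical class over $E'$ is $\sum_{i<d}\xi^i\eps_{c-i}$.

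Extend $\Phi(z)$ to $X\times\overline\Theta$ and push it forward to $X_{F_1}$. As $F_1/F$ is purely transcendental, the result comes from a class $y\in\CH(X)$. Its codimension is
\[
d(2c+2r+1)-(d^2-d)=(2k+1)d^2+2rd,
\]
which is that of $e_k$. By Lemma \ref{restrict}, the coefficient of $e_k$ in $y_E\in\Lambda_j$ is $\deg(y|_{X'}\cdot t)$, where $t=e_0\cdots e_{k-1}\in\Ch(X')$. It suffices to show that this degree is odd.

By Lemma \ref{restrict} and \eqref{Gamma}, the class $z|_{X'\times S}-[\Gamma]$ is numerically trivial modulo $2$ over $E'$. It is therefore pushed forward from $C\times X'\times S$. Here $C$ is the union of the even fixed components for $X'$ and $S$, together with a copy of $\Spec K$ that accounts for multiples of $2$. The proof of Lemma \ref{cells} shows that $C$ satisfies \eqref{C}. Computing over $\Omega$ with Lemmas \ref{even}, \ref{norm} and \ref{excess}, we get
\[
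\deg(y|_{X'}\cdot t)\equiv\deg(\Phi(z|_{X'\times S})\cdot t)
\equiv\deg(\Phi([\Gamma])\cdot t)\equiv\deg(e_kt)\equiv1
\]
modulo $2$. Hence $k\in J_j$.
\end{proof}

\section{Canonical dimension}

For a set $J$ of odd integers, put
\[
\|J\|_j=\sum_{\substack{i\in J\\ 2^{j+1}\mid i+1}}2^j(i+1-2^j).
\]

\begin{thm}\label{cdim}
In the notation of Section \ref{gen}, for $0\leq j\leq b$ and in any characteristic,
\[
\cdim_2(X\times P_j)=\dim X+2d^2(s-1)-\sum_{k\in J_j}\big((2k+1)d^2+2rd\big).
\]
If $\Char F\neq2$, the last sum equals $\|J(h,m)\|_j$. In particular, if $\Char F\neq2$, the maximal unitary grassmannian satisfies
\[
\cdim_2X=\dim X-\|J(h)\|_b .
\]
\end{thm}

\begin{proof}
By Theorem \ref{rational}, the nonzero element of largest degree in $\Nr(Y_j)$ is $\xi^{v-s}\hat e_{J_j}$. Since $\dim P_j=2d^2(v-1)$, the first formula follows from Proposition \ref{general}(1).

Let $\Char F\neq2$. As $d$ divides $r$, Theorem \ref{descent} says that $k\mapsto i=2(k+1)d+2r-1$ is a bijection from $J_j$ onto the set of $i\in J(h,m)$ with $2d\mid i+1$. Moreover $(2k+1)d^2+2rd=d(i+1-d)$. The last assertion follows from Remark \ref{Jh} and the equivalence of $X$ with $Y_b$.
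\end{proof}

\begin{cor}
Let $\Char F\neq2$. The maximal unitary grassmannian is $2$-incompressible if and only if no element of $J(h)$ is congruent to $-1$ modulo $2^{b+1}$.\qed
\end{cor}

\begin{cor}\label{flags}
Let $\Char F\neq2$, and let $Z$ be the variety of flags of isotropic ideals of reduced dimensions $0<m_1<\dots<m_l\leq n/2$. Let $2^j$ be the largest power of $2$ dividing $\ind A$ and all $m_i$. Let $m$ be the Witt index of $h$ over $F(Z\times P_0)$, and define $b$ from this $m$. Then $j\leq b$ and
\[
\cdim_2Z=m(2n-3m)+2^{j+1}(2^b-2^j)-\|J(h,m)\|_j .
\]
\end{cor}

\begin{proof}
The integer $m$ is an absolute Witt index of $h$. The $2$-part of $\ind A_{F(Z)}$ is $2^j$, by the argument given for $X$ in Section \ref{gen}. The isotropy theorem \cite{KZ} says that a unitary involution which is isotropic after generic splitting of the algebra is isotropic over an extension of odd degree. Apply it repeatedly to the anisotropic kernel over $F(Z)$. We get an extension of $F(Z)$ of odd degree over which $X_m$ has a point, and we may enlarge it so that $A$ has index $2^j$. Hence $2^j$ divides $m$, and $X_m\times P_j$ has a point over this field.

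Conversely, $Z$ has a point over $F(X_m\times P_j)$, because the $m_i$ are multiples of $2^j$ not exceeding $m$. So the two varieties are equivalent. Now apply Theorem \ref{cdim}, with $\dim X_m=m(2n-3m)$.
\end{proof}

\begin{rem}\label{example}
Let $\Char F\neq2$. If $h$ is hyperbolic, Theorem \ref{cdim} gives $\cdim_2X=0$ for the maximal grassmannian. So $\sigma$ is hyperbolic over an extension of odd degree, hence over $F$ by \cite{BL}. This recovers the theorem of \cite{Khyp}.

In general, splitting $A$ lowers the canonical $2$-dimension. Take a quaternion division algebra $D$ with a unitary involution, and let $\sigma$ be adjoint to $\langle1,t\rangle$ over $D\otimes_FF(t)$. Then $n=4$ and $b=1$. The quadratic form of $h$ is similar to a $3$-fold Pfister form, so $1\in J(h)$ by \cite[Proposition 10.1]{Fi}. As $\sigma$ is not hyperbolic, $J(h)=\{1\}$. Thus $\cdim_2X=4$, whereas the value over $F(P_0)$ is $3$.
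\end{rem}

\section{Motivic decomposition}

In this section $m=\lfloor n/2\rfloor$. For $0\leq j\leq b$, let $\mathcal R_j$ be the image of $\mathcal U(X\times P_j)$ in the category of $\Ch_K$-motives. Recall that
\[
\Lambda_j=\FF[e_k:k\in J_j]/(e_k^2),\qquad\deg e_k=4^j(2k+1)+2^{j+1}r .
\]
If $\Char F\neq2$, Theorem \ref{descent} and Remark \ref{Jh} give
\[
J_j=\{\,0\leq k<m/2^j\ :\ 2^{j+1}(k+1)+2r-1\in J(h)\,\}.
\]
Let $\mu_j(i)$ be the dimension of the degree $i$ part of $\tau_{s-1}(\Lambda_j)$, where $s=2^{b-j}$. By \eqref{tau}, this operator is
\[
\tau_{s-1}(e_L)=\sum_{L'}\det\left(\binom kl\right)_{k\in L,\ l\in L'}e_{L'} ,
\]
where $L'$ runs over the sets with $|L'|=|L|$ and $\sum_{k\in L}k-\sum_{l\in L'}l=s-1$.

\begin{thm}\label{motive}
Let $X$ be the maximal unitary grassmannian of $(A,\sigma)$. The motives $\mathcal R_j\{i\}$ are indecomposable and pairwise non-isomorphic, and
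\[
M^K(X)\simeq\bigoplus_{j=0}^b\ \bigoplus_{i\geq0}\mathcal R_j\{i\}^{\oplus\mu_j(i)} .
\]
The upper summand is $\mathcal R_b$. It occurs once with shift $\deg e_L$ for each $L\subset J_b$. If $\Char F\neq2$, all the multiplicities are determined by $n$, $b$ and $J(h)$.
\end{thm}

\begin{proof}
The projective unitary group of $\sigma$ becomes inner over $K$. By \cite[Theorem 1.1]{Kout}, every indecomposable summand of $M(X)$ is a shift of $\mathcal U(Z)$. Here $Z$ is a projective homogeneous variety for this group over $F$, or one over $K$ regarded as an $F$-variety. Summands of the second kind vanish as $\Ch_K$-motives.

In the first case, $Z$ is a variety of isotropic flags, say of reduced dimensions $m_i$. The motive of $X_{F(Z)}$ has a Tate summand, so $X_{F(Z)}$ is not even. Let $2^j$ be the largest power of $2$ dividing $2^b$ and all $m_i$. Over some extension of $F(Z)$ of odd degree, $X$ has a point and $\ind A$ divides $2^j$. Conversely, $Z$ has a point over $F(Y_j)$. Hence $\mathcal U(Z)\simeq\mathcal U(Y_j)$.

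Norms from $K$ are numerically trivial. So for each $j'$, the functor $\N$ over $F(Y_{j'})$ factors through $\Ch_K$-motives. Its value on $\mathcal R_{j'}$ is nonzero and begins in degree $0$. Its value on $\mathcal R_j$ is zero for $j<j'$, since $Y_j$ is even over $F(Y_{j'})$. Thus the $\mathcal R_j\{i\}$ are nonzero and pairwise non-isomorphic. They are indecomposable because their endomorphism rings are quotients of local rings.

It remains to count the summands $\mathcal U(Y_j)\{i\}$ by Proposition \ref{general}(2). The projection $X\times P_j\times X\to P_j\times X$ has a section. So the space to be computed is $p_{X*}\Nr(Y_j)$, where $p_{X*}$ extracts the coefficient of $\xi^{v-1}$. By Theorem \ref{rational}, it equals
\[
\sum_{u=1}^{v/s}\tau_{us-1}(\Lambda_j).
\]
On each group of generators $e_{ts},\dots,e_{ts+s-1}$, the map $\tau$ is the translation of polynomials of degree less than $s$. Hence $\tau$ is an action of the additive group on $\Lambda_j$, that is, $\tau_p\tau_q=\binom{p+q}p\tau_{p+q}$. In particular $\tau_{us-1}=\tau_{s-1}\tau_{(u-1)s}$. The sum is therefore $\tau_{s-1}(\Lambda_j)$, as required. For $j=b$ we have $s=1$, and $\tau_0$ is the identity.
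\end{proof}

\begin{rem}
Over $F(Y_b)$, only $\mathcal R_b$ contributes to $\N(X)$. So $\N$ of $\mathcal R_b$ over this field has Poincar\'e polynomial $\prod_{k\notin J_b}(1+t^{\deg e_k})$. For split $A$ this is the second assertion of \cite[Theorem 9.4]{Fi}. The proof above also shows that $\mu_j(i)$ is the multiplicity of $\mathcal U(Y_j)\{i\}$ in the ordinary motive $M(X)$. Its remaining summands come from varieties over $K$, and we have not counted them.
\end{rem}

\end{document}
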